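# Absence of a Transition and a False Crossing of $R_{12}$ in the Three Dimensional Edwards-Anderson Model in an External Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give rigorous results for the bimodal Edwards-Anderson model on the simple cubic lattice in a uniform field $h$. Correlations decay exponentially, and there is no spin glass transition, at every temperature if $h\ge3$ and for $T\ge1.55$ if $h\ge1$. In this region we determine the large size behavior of the Binder ratio, the correlation length and the susceptibility ratio $R_{12}$. We then prove that the two replica $R_{12}$, whose crossing has been reported as a possible sign of a transition, can cross without one. For every $h>6$ the curves of any two sizes $L\ge5$ intersect. For large sizes they do so in a fixed temperature window, which closes on $T\approx4.61$ as $h$ grows. The four replica $R_{12}$ has no such crossing at large sizes. The existence of a transition in weak fields remains open.

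*Introduction.* A magnetic field removes the spin reversal symmetry of a spin glass, so any transition that survives it must have another origin. The standard setting for this question is the Edwards-Anderson (EA) model [1]. In mean field theory the transition survives along the de Almeida-Thouless line [2], whose location has recently been proved [3]. In the droplet theory it is destroyed by any field [4]. Replica symmetry breaking in a field has been established locally in the limit of infinite dimension [5], but this does not decide between the two pictures at fixed dimension.

Simulations look for a temperature at which a dimensionless quantity becomes independent of the size. In three dimensions the scaled correlation length shows no such crossing [6]. Baños *et al.* [7] introduced the ratio $R_{12}$ of susceptibilities at the two smallest nonzero momenta and found a crossing in four dimensions.

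Two studies then applied $R_{12}$ to the cubic lattice at $h=0.1$, with different outcomes. Feng *et al.* [8] found an intersection near $T=0.6$ for $L=6,8,10$, with none in the Binder ratio or the correlation length, and left its meaning open. The Janus collaboration [9] found no intersection in the averaged $R_{12}$ for sizes up to $L=32$. The two observables are not the same. Ref. [8] uses the overlap of two replicas, while Ref. [9] uses the four replica (replicon) correlator.

Little has been proved about this model in a field. Expansions and percolation bounds cover high temperatures or very strong fields [10–12]. Criteria based on the worst environment of a single spin [10] fail as $T\to0$ for all $h\le6$, because six neighbors can then overcome the field. We know of no published proof that excludes a transition at all temperatures below this saturation field.

Here we exclude it down to half the saturation field. Having a region where the phase diagram is known, we then test the indicators themselves, and prove that the two definitions of $R_{12}$ can give opposite verdicts. The decay bound is a sum over self-avoiding walks, in the spirit of Fisher [13] and Weitz [14]. Its main ingredient is an isoperimetric average over the bond signs at each step. A related use of extremal set theory to bound odd Lipschitz functions appears in Ref. [15].

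*Methods and Measured Quantities.* The Hamiltonian is

$$H=-\sum_{\langle x,y\rangle}J_{xy}S_xS_y-h\sum_xS_x ,\tag{1}$$

with $S_x=\pm1$ on a periodic cubic lattice of $N=L^3$ sites. The $J_{xy}=\pm1$ are independent and equally likely, and $\beta=1/T$. Brackets denote thermal averages and an overline denotes the disorder average.

Let $q_x=S_x^{(1)}S_x^{(2)}$ be the local overlap of two replicas. Under the combined average its covariance is

$$G_L(x)=\overline{\langle S_0S_x\rangle^2}-\Big(\overline{\langle S_0\rangle^2}\Big)^2 .$$

The susceptibility of Ref. [8] is $\chi(\mathbf k)=\sum_xG_L(x)e^{i\mathbf k\cdot x}$. With $\mathbf k_1=(2\pi/L,0,0)$ and $\mathbf k_2=(2\pi/L,2\pi/L,0)$, the three indicators are

$$g=-\frac{\kappa_4}{2\kappa_2^2},\qquad \xi_L^2=\frac{\chi(0)/\chi(\mathbf k_1)-1}{4\sin^2(\pi/L)},\qquad R_{12}=\frac{\chi(\mathbf k_1)}{\chi(\mathbf k_2)} ,\tag{2}$$

where $\kappa_n$ is the $n$th cumulant of $N^{-1}\sum_xq_x$. A superscript $R$ marks the same quantities built from the replicon correlator

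$$G^R_L(x)=\overline{(\langle S_0S_x\rangle-\langle S_0\rangle\langle S_x\rangle)^2}.$$

We work in the region

$$\mathcal P=\{h\ge3,\ T>0\}\cup\{h\ge1,\ T\ge1.55\}.$$

By a *system* $V$ we mean a subset of the periodic lattice, or a finite subset of $\mathbb Z^3$, with all outside spins frozen at values that do not depend on the couplings. For a set of sites $A$, let $B_r$ be the set of sites within lattice distance $r$ of $A$. We write $\langle\cdot\rangle^+_{B_r}$ for the system $B_r$ with outside spins $+1$.

**Theorem 1.** There are absolute constants $K$ and $a<1$ with the following property. If $(T,h)\in\mathcal P$, $B_{r+1}\subset V$, and $f\in[0,1]$ is a function of the spins in $A$, then

$$\overline{\big|\langle f\rangle_V-\langle f\rangle^+_{B_r}\big|}\le K|A|\,a^r .\tag{3}$$

The constants do not depend on $T$. For $h\ge3$ the bound therefore also holds at $T=0$, for the uniform measure on ground states.

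The proof uses the function

$$w(b)=\frac{\tanh\beta(b+1)-\tanh\beta(b-1)}2=\frac{\sinh2\beta}{\cosh2\beta b+\cosh2\beta}.\tag{4}$$

It is even and decreases with $|b|$. It equals $\mathrm{Prob}(|X-b|<1)$, where $X$ has a symmetric unimodal density and tail $\mathrm{Prob}(X>s)=\tau_s=1/(1+e^{2\beta s})$.

We need two lemmas on the cube $\{\pm1\}^5$. Let $\mathbb E$ be the uniform average over the cube, and let $D_j\Psi$ be the change of $\Psi$ when coordinate $j$ goes from $-1$ to $+1$.

**Lemma 1.** For real $\Psi$, weights $u_J\ge0$ and $p=1,2$,

$$\mathbb E\,u_J^p\,|\Psi(J)-\Psi(-J)|^p\le\lambda_p\sum_{j=1}^5\mathbb E|D_j\Psi|^p ,\tag{5}$$

where

$$\lambda_1=\max\Big\{\tfrac16\max_J(u_J+u_{-J}),\ \mathbb E u\Big\},\qquad \lambda_2=\tfrac12\max_J(u_J^2+u_{-J}^2).$$

*Proof.* For $p=2$, symmetrize the weight under $J\to-J$. In terms of the Fourier coefficients of $\Psi$,

$$\mathbb E|\Psi(J)-\Psi(-J)|^2=4\sum_{|Y|\text{ odd}}\hat\Psi_Y^2\le4\sum_Y|Y|\hat\Psi_Y^2=\sum_j\mathbb E|D_j\Psi|^2 .$$

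For $p=1$, both sides are integrals over the level sets of $\Psi$. It is thus enough to treat the indicator of a set $Y$, and by complementation we may take $m=|Y|\le16$. Let $\ell$ be the number of cube edges leaving $Y$.

The edge isoperimetric inequality [16] states that $\ell\ge m\log_2(32/m)$. Also $\ell$ has the parity of $m$, since the cube has degree five. Together these give $\ell\ge3m$ for $m\le5$ and $\ell\ge16$ for $6\le m\le16$.

The sum on the right of (5) equals $\ell/16$. The left side is at most $\mathbb Eu$. It is also at most $(m/32)\max_J(u_J+u_{-J})$, because $Y$ separates at most $m$ antipodal pairs. The first bound settles $m\ge6$ and the second settles $m\le5$. ∎

**Lemma 2.** Suppose that $\phi(-J)=-\phi(J)$ and $|D_j\phi|\le2$ for all $j$. Then for $h\ge3$ and every $\beta$,

$$\mathbb E\,w(h+\phi)\le6.55/32 .$$

*Proof.* From each of the 16 antipodal pairs choose a point with $\phi\ge0$, and set $v=\min(\phi,3)$. The pair contributes at most

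$$W(v)=w(3-v)+w(3+v)$$

to $32\,\mathbb Ew$. If two chosen points $J,J'$ are at Hamming distance $d$, then

$$v+v'\le\phi(J)-\phi(-J')\le2(5-d).$$

Let $U$ be the set of chosen points with $v>1$. Its diameter is therefore at most 3.

By Kleitman's theorem [17], a subset of this cube has at most 10 points if its diameter is at most 3, and at most 6 points if its diameter is at most 2. Join two points of $U$ when their distance is 3. This graph is bipartite by parity, and its independent sets have at most 6 points. By König's theorem, $U$ splits into $m$ joined couples and $n$ single points, with

$$n+m\le6,\qquad n+2m\le10 .$$

Every couple has $v+v'\le4$.

Write $w_k=w(k)$. There are three kinds of contribution.

- A single point contributes at most $M_1=w_0+w_4$.
- A point outside $U$ contributes at most $M_0=w_2+w_3$.
- A couple contributes at most $M_2=2w_1+2w_4$. Indeed $w(3-v')\le w(v-1)$, and $w(3-v)+w(v-1)=\mathrm{Prob}(-v<X<4-v)\le\mathrm{Prob}(|X|<2)=2w_1$.

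The total is at most $nM_1+mM_2+(16-n-2m)M_0$. This is linear in $(n,m)$, so we check the vertices $(0,0)$, $(6,0)$, $(2,4)$ and $(0,5)$. The last is dominated by $(2,4)$, since $M_2\le2M_1$.

At $(0,0)$, put $s=\tanh\beta$. Then

$$\tau_1-\tau_2=\frac{s(1-s^2)}{2(1+s^2)}\le0.151,\qquad w_2=\frac{s(1-s^2)}{1+3s^2}\le0.257 .\tag{6}$$

The first expression is largest at $s^2=\sqrt5-2$. For the second, drop the factor $1-s^2$ if $s\le1/3$, and use $1+3s^2\ge2\sqrt3\,s$ otherwise. Doubling $\beta$ in the first bound gives $w_3=\tau_2-\tau_4\le0.151$. Hence $16M_0\le6.53$.

At $(6,0)$ the total is

$$6M_1+10M_0=6-2\tau_1+10\tau_2-4\tau_3-10\tau_4-6\tau_5 .$$

Put $z=e^{-2\beta}$, so that $\tau_k=z^k/(1+z^k)$. The identity

$$9(1+z^2)^2-8(1+z)(1+z^3)=(z^2-4z+1)^2$$

gives $\tau_1\tau_3\ge\frac89\tau_2^2$, and hence $2\tau_1+4\tau_3\ge\frac{16}3\tau_2$. Since $\tau_4\ge\tau_2^2$, the total is at most $6+\frac{14}3\tau_2-10\tau_2^2\le6+\frac{49}{90}<6.55$.

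At $(2,4)$ the total is

$$2M_1+4M_2+6M_0=6+2(\tau_1-\tau_2)+4\tau_3-6\tau_4-10\tau_5 .$$

From $\tau_4\ge z\tau_3$ and $\tau_3\le z^3$ we get $4\tau_3-6\tau_4\le\max_z z^3(4-6z)=1/8$. By (6) the total is at most $6.43$. ∎

*Proof of Theorem 1.* Let $e$ be a bond from a site $y\in V$ to a frozen site. Let $\Delta_e$ be the change of $\langle f\rangle_V$ when $J_e$ goes from $-1$ to $+1$, and define $I(V,e)=\overline{|\Delta_e|^p}$. Always $I\le1$.

Suppose $y\notin A$. Fix all couplings that do not touch $y$, and let $J\in\{\pm1\}^5$ be the other five couplings at $y$. Remove $y$, and let these five bonds act on their far ends as fields $J_j$, including far ends that are frozen. Call the resulting partition function $Z(J)$ and the resulting expectation of $f$ $\Psi(J)$.

Conditioning on $S_y=\pm1$ produces the fields $\pm J$. The cavity field at $y$ is therefore $h+\phi(J)$, with

$$\phi(J)=\frac1{2\beta}\ln\frac{Z(J)}{Z(-J)} .$$

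This function is odd. One flip changes $\ln Z$ by at most $2\beta$, so $|D_j\phi|\le2$. Moreover

$$\langle f\rangle_V=\Psi(-J)+\mathrm{Prob}(S_y=1)\,[\Psi(J)-\Psi(-J)].\tag{7}$$

Only the probability depends on $J_e$. This gives the exact relation

$$|\Delta_e|=w\big(h+\phi(J)\big)\,|\Psi(J)-\Psi(-J)| .$$

Now $\Psi$ is the expectation of $f$ in the system $V\setminus y$ with $S_y$ frozen at $+1$. Apply Lemma 1 with $u_J=w(h+\phi(J))$ and average over the remaining couplings. We obtain

$$I(V,e)\le\lambda\sum_{y'\in V,\ y'\sim y}I\big(V\setminus y,\,(y',y)\big),\tag{8}$$

where $\lambda$ is any upper bound on $\lambda_p$ valid for all $\phi$.

For $h\ge1$, the intervals of length two centered at $\phi\pm h$ are disjoint. Hence

$$u_J+u_{-J}\le\mathrm{Prob}(|X|<2)=\tanh2\beta .$$

For $h\ge3$ we take $p=1$, and Lemma 2 allows $\lambda=0.208$. For $h\ge1$ and $T\ge1.55$ we take $p=2$. Each $u_J$ is at most $s=\tanh\beta$, so by (6)

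$$2\lambda_2\le s^2+(\tanh2\beta-s)^2\le0.324+0.302^2<0.416 .$$

Again $\lambda=0.208$ is allowed.

Iterate (8) until $A$ is reached. A removed site cannot be visited again, so

$$I(V,e)\le\sum_{n\ge\mathrm{dist}(y,A)}c_n\lambda^n ,$$

where $c_n$ counts self-avoiding walks on $\mathbb Z^3$. This also covers the periodic lattice, whose self-avoiding walks lift to $\mathbb Z^3$.

Finally, freeze at $+1$, one at a time, the sites at distance $r+1$ from $A$. There are at most $6|A|(r+1)^2$ of them, and at the end $B_r$ is isolated. By (7), now written with all six bonds, each step changes $\langle f\rangle$ by at most $|\Psi(J)-\Psi(-J)|$. This is bounded by six single flips, each made at a uniformly distributed sign vector. Therefore

$$\overline{\big|\langle f\rangle_V-\langle f\rangle^+_{B_r}\big|}\le36|A|(r+1)^2\Big(\sum_{n\ge r}c_n\lambda^n\Big)^{1/p}.\tag{9}$$

Alm [18] proved that $\lim c_n^{1/n}<4.76$. Since $4.76\times0.208<1$, Eq. (3) follows. ∎

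*Results.* Theorem 1 shows that all boundary conditions chosen independently of the couplings lead to the same infinite volume state. This is weak uniqueness in the sense of Ref. [19]. It also fixes the behavior of the susceptibility and of the three indicators.

**Theorem 2.** In $\mathcal P$, the functions $G_L$ and $G^R_L$ decay exponentially, uniformly in $L$, and converge to limits $G$ and $G^R$. The free energy is infinitely differentiable in the interior of $\mathcal P$. Define

$$\Xi=\frac{\sum_x|x|^2G(x)}{6\sum_xG(x)} .$$

Uniformly on compact subsets of $\mathcal P$, $\chi(0)$ tends to a finite positive limit and

$$g=O(L^{-3}),\qquad \xi_L^2=\Xi+O(L^{-2}),\qquad R_{12}=1+\frac{4\pi^2\Xi}{L^2}+O(L^{-4}).\tag{10}$$

*Proof.* Suppose $A$ consists of two groups of sites at distance at least $2r+2$. In the system $B_r$ the two groups have independent spins and independent couplings. Every thermal cumulant involving both groups vanishes there. So does every such cumulant of the $q_x$ under the combined average.

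Since $\langle q_{x_1}\cdots q_{x_n}\rangle=\langle S_{x_1}\cdots S_{x_n}\rangle^2$, Theorem 1 carries both statements to the periodic lattice, with a mean error $O(a^r)$. Any $n$ sites of diameter $D$ can be split into two groups at distance at least $D/(n-1)$. Both kinds of cumulant therefore decay exponentially in the diameter.

This gives the decay of $G_L$ and $G_L^R$, and $\kappa_4=O(N^{-3})$. It also bounds every derivative of $N^{-1}\overline{\ln Z}$ uniformly in $L$, since these derivatives are sums of thermal cumulants.

Applying (3) with $r$ proportional to $L$ gives, for some $c>0$,

$$\chi(\mathbf k)=\sum_xG(x)\cos(\mathbf k\cdot x)+O(e^{-cL}).$$

For a lower bound on $\chi(0)$, choose $N/7$ or more mutually nonadjacent sites. Condition on the couplings and on all other spins of both replicas. The remaining $q_x$ are independent, and their variances are bounded below in terms of $\beta$ and $h$. Hence $\chi(0)=N\kappa_2$ is bounded below, and $g=O(1/N)$.

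By cubic symmetry, $\sum_xG(x)\cos(\mathbf k\cdot x)$ is proportional to $1-\Xi|\mathbf k|^2+O(|\mathbf k|^4)$. Substitution in (2) completes the proof. ∎

We now turn to crossings of $R_{12}$. For $L'>L\ge2$ we have $L^{-2}-L'^{-2}\ge L^{-3}$. So whenever $\Xi\ne0$, Eq. (10) gives

$$\mathrm{sign}\,[R_{12}(L)-R_{12}(L')]=\mathrm{sign}\,\Xi\quad\text{for all large }L<L' .\tag{11}$$

The limit $R_{12}\to1$ in a paramagnet was anticipated in Ref. [7]. However, $G$ need not be positive, so the curves need not approach this limit from above.

**Theorem 3.** Let $h>6$, so that there is no transition at any temperature.

(a) For any sizes $5\le L<L'$, the curves $R_{12}(L)$ and $R_{12}(L')$ cross at some temperature $0<T<\infty$.

(b) There are temperatures $0<T_-<T_+<\infty$, depending only on $h$, such that the curves of all large $L<L'$ cross between $T_-$ and $T_+$.

(c) As $h\to\infty$, both $T_-$ and $T_+$ can be chosen to converge to

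$$T_\times=\frac{2}{\operatorname{artanh}(1/\sqrt6)}\approx4.61 .$$

*Proof.* Set

$$\epsilon=e^{-2\beta(h-6)},\qquad \zeta=e^{-2\beta h}\cosh^62\beta,\qquad t=\tanh^22\beta .$$

Then $\epsilon/64\le\zeta\le\epsilon$. We first work on a fixed periodic lattice with $L\ge5$ and expand in $\epsilon$.

Relative to the state with all spins up, reversing a set $D$ has the weight

$$\omega_D=e^{-2\beta h|D|}\prod_{e\in\partial D}e^{-2\beta J_e}\le\epsilon^{|D|},$$

where $\partial D$ is the set of bonds leaving $D$. Let $\rho_0$ and $\rho_{0x}$ be the thermal probabilities that the indicated spins are reversed, with $x\ne0$. Then

$$\rho_0=\omega_0-\omega_0^2+\sum_{y\sim0}(\omega_{0y}-\omega_0\omega_y)+O(\epsilon^3),$$

$$\rho_{0x}=\omega_{0x}(1-\omega_0-\omega_x)+\sum_{y\ne0,x}(\omega_{0xy}-\omega_{0x}\omega_y)+O(\epsilon^4).$$

The constants depend only on the number of sites. Only neighbors of $0$ or $x$ contribute to the last sum.

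The replicas disagree at $0$ with probability $2(\rho_0-\rho_0^2)$. They disagree at both $0$ and $x$ with probability $2\rho_{0x}+2\rho_0\rho_x-4\rho_{0x}(\rho_0+\rho_x)+4\rho_{0x}^2$. Thus

$$\tfrac14G_L(x)=2\overline{\rho_{0x}}+2\overline{\rho_0\rho_x}-8\overline{\rho_{0x}\rho_0}-4\big(\overline{\rho_0-\rho_0^2}\big)^2+O(\epsilon^4).\tag{12}$$

The disorder averages follow from $\overline{e^{-2k\beta J}}=\cosh2k\beta$. A product of weights whose sets have total size $m\le3$ averages to $\zeta^m$ times the following factors:

- $1-t$ for each bond inside one of the sets;
- $1+t$ for each bond on the boundary of exactly two of the sets;
- $1+3t$ for each bond on the boundary of three.

With $P=(1+t)^5$, this gives

$$\overline{\rho_0-\rho_0^2}=\zeta-[12t+2(1+t)P]\zeta^2+O(\epsilon^3)$$

and the entries of Table I.

**Table I.** Disorder averages up to $O(\epsilon^4)$. Here $n(x)$ is the number of common neighbors of $0$ and $x$.

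| | $x$ adjacent to $0$ | $x$ not adjacent to $0$ |
|---|---|---|
| $\overline{\rho_{0x}}$ | $(1-t)\zeta^2-(1-t)(20t+2P)\zeta^3$ | $\zeta^2-[24t+2(1+t)P]\zeta^3$ |
| $\overline{\rho_0\rho_x}$ | $(1+t)\zeta^2-[20t(1+t)+2(1+7t)P]\zeta^3$ | $\zeta^2-[24t+4n(x)t^2+2(1+t)P]\zeta^3$ |
| $\overline{\rho_{0x}\rho_0}$ | $(1-t)P\zeta^3$ | $(1+t)P\zeta^3$ |

In (12) all terms of order $\zeta^2$ cancel, as do all terms containing $P$. We are left with $G_L(0)=8\zeta+O(\epsilon^2)$ and

$$G_L(x)=O(\epsilon^4)+\begin{cases}64\,t\,\zeta^3,&x\text{ adjacent to }0,\\-32\,n(x)\,t^2\zeta^3,&\text{other }x\ne0.\end{cases}\tag{13}$$

The overlaps at distance two are thus anticorrelated.

Let $\Lambda(\mathbf k)=2\sum_i\cos k_i$ and $\delta_L=2-2\cos(2\pi/L)$. Then $\sum_{x\ne0}n(x)e^{i\mathbf k\cdot x}=\Lambda^2-6$ and $\Lambda(\mathbf k_j)=6-j\delta_L$. Hence

$$R_{12}=1+4t\zeta^2\delta_L\,(2-12t+3t\delta_L)+O(\epsilon^3),$$

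$$R_{12}(L)-R_{12}(L')=4t\zeta^2(\delta_L-\delta_{L'})\,[2-12t+3t(\delta_L+\delta_{L'})]+O(\epsilon^3).$$

As $T\to0$ we have $\epsilon\to0$ and $t\to1$. Since $\delta_L+\delta_{L'}<3$, the difference is then negative.

As $\beta\to0$ at fixed $h$, we have $\langle S_0\rangle=O(\beta)$. For $x\neq0$, $\langle S_0S_x\rangle=\beta J_{0x}+O(\beta^2)$, with $J_{0x}=0$ unless the sites are adjacent. Up to $O(\beta^3)$, $G_L(x)$ therefore equals $1$ at the origin, $\beta^2$ on its neighbors and $0$ elsewhere. So $R_{12}=1+\beta^2\delta_L+O(\beta^3)$, and the difference is positive. Continuity in $T$ proves (a).

For (b) and (c) we need the same expansions on the infinite lattice. Since $|\phi|\le5$, we have $w(h+\phi)\le\eta=\min(\beta,\epsilon)$. Equation (9) therefore holds with $p=1$ and $\lambda=\eta$. Using $c_n\le6^n$, its right side is $O\big((r+1)^2(6\eta)^r\big)$ for $\eta\le1/12$.

By the splitting argument of Theorem 2, the sites at lattice distance ten or more contribute $O(\eta^4)$ to both sums in $\Xi$. For each remaining $x$, we may compute $G(x)$ in the system $B_4$ around $\{0,x\}$, with an error $O(\eta^4)$. That system has a bounded number of sites and contains all neighbors of $0$ and $x$, so both expansions apply to it.

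Since $\sum_x|x|^2n(x)=6\cdot4+24\cdot2=72$, we find

$$\Xi=8t(1-6t)\,\zeta^2+O(\epsilon^3)\quad(\epsilon\to0),\qquad \Xi=\beta^2+O(\beta^3)\quad(\beta\to0).\tag{14}$$

At fixed $h>6$, $\Xi$ is negative at low temperature and positive at high temperature. Equation (11) then proves (b).

At fixed $T$, letting $h\to\infty$ also sends $\epsilon$ to zero. For $T\ne T_\times$, the sign of $\Xi$ is eventually that of $1-6t$, which is the sign of $T-T_\times$. This proves (c). ∎

The crossing comes from the negative entry in (13), and the replicon correlator cannot be negative. This leads to our last result, whose second part holds at all fields, including $h=0.1$.

**Theorem 4.** (a) On any compact subset of $\mathcal P$, $R^R_{12}(L)>R^R_{12}(L')>1$ for all large $L<L'$. In particular these curves do not cross there.

(b) For all $T>0$, $h$ and $L\ge3$, if $R_{12}^R\ge1$ then

$$\frac{\xi^R_L}{L}\ge\frac1{2\pi}\sqrt{1-\frac1{R^R_{12}}}\ .$$

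*Proof.* (a) Equations (10) and (11) hold for $R_{12}^R$ by the same proof, with $\Xi^R$ in place of $\Xi$. Since $G^R\ge0$, it is enough to bound $G^R$ from below on a neighbor $x$ of the origin.

Let $\pi_{\pm\pm}$ be the four joint probabilities of $S_0$ and $S_x$. They are bounded below in terms of $\beta$ and $h$, and the thermal covariance equals $4(\pi_{++}\pi_{--}-\pi_{+-}\pi_{-+})$. Reversing $J_{0x}$ multiplies the ratio $\pi_{++}\pi_{--}/(\pi_{+-}\pi_{-+})$ by $e^{\pm8\beta}$. For at least one of the two signs of $J_{0x}$, the covariance is therefore bounded away from zero.

(b) The thermal covariance matrix is positive definite, and so is its entrywise square. Hence $\chi^R(\mathbf k)>0$. Put $k=2\pi/L$, multiply the inequality $(1-\cos kx_1)(1-\cos kx_2)\ge0$ by $G^R_L(x)$, and sum over $x$. Cubic symmetry gives

$$\chi^R(\mathbf k_2)\ge2\chi^R(\mathbf k_1)-\chi^R(0).$$

Dividing by $\chi^R(\mathbf k_1)$, we get $4\sin^2(\pi/L)(\xi_L^R)^2\ge1-1/R^R_{12}$. The claim follows from $\sin(\pi/L)\le\pi/L$. ∎

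*Conclusion.* The three dimensional bimodal EA model has no spin glass transition at any temperature for $h\ge3$, and none for $T\ge1.55$ when $h\ge1$. A de Almeida-Thouless line, if it exists, lies outside this region. Within the region, the two replica $R_{12}$ can cross in a size independent temperature window while the free energy is smooth and the four replica curves remain ordered. A crossing of the indicator used in Ref. [8] is therefore not by itself evidence of a transition.

We have not settled the weak field problem. The false crossing is proved only for $h>6$, and its height tends to one, so it does not show that the intersection seen at $h=0.1$ has the same cause. The threshold $h=3$ is also the limit of Lemma 2. For $2<h<3$ and $T\to0$, the admissible cavity field $\phi=J_1+J_2+J_3+J_4$ gives $\mathbb Ew\to1/4$, which is too large for the sum over walks to converge. Lower fields will require control of typical cavity fields.

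For simulations, the results suggest using the four replica correlator and following the height of the crossing as $L$ grows. A limiting height above one is incompatible with exponential decay of that correlator, and by Theorem 4 it forces $\xi^R_L/L$ to stay positive as well.
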